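\documentclass[a4paper, 12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\np}{\mathrm{np}}
\let\leq\leqslant
\let\geq\geqslant

\title{Largest planar graphs of diameter $3$ and fixed maximum degree -- a short proof by contracting stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dailly, Darmon, Giocanti, Hilaire and Valicov (2025) proved that a planar graph of diameter at most $3$ and maximum degree $\Delta$ has at most $\frac92\Delta+9+39^3$ vertices, which is tight apart from the additive term. We give a short, self-contained proof, in which the additive term drops to $6510$. The original argument reduces the problem to fractional matchings by extracting and emptying a sequence of theta-subgraphs. We replace this process by a single contraction: we cover the graph with ten stars, set aside a bounded number of vertices, and contract every other vertex into the centre of its star.
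\end{abstract}

\section{Introduction}

\paragraph*{The degree diameter problem in planar graphs.}
How large can a graph be if its degrees and its diameter are bounded? This is the degree diameter problem, surveyed in \cite{MS13}. Write $\np_{\Delta,D}$ for the largest order of a planar graph with maximum degree at most $\Delta$ and diameter at most $D$. For large $\Delta$, this number was determined by Hell and Seyffarth \cite{HS93} when $D=2$, and by Tishchenko \cite{Tis12} when $D$ is even. For $D=3$, Fellows, Hell and Seyffarth obtained the following estimates.

\begin{theorem}[\cite{FHS95}]
If $\Delta\geq 8$, then $\lfloor\frac92\Delta\rfloor-3\leq \np_{\Delta,3}\leq 8\Delta+12$.
\end{theorem}

The coefficient of $\Delta$ was settled thirty years later by Dailly, Darmon, Giocanti, Hilaire and Valicov \cite{DDGHV25}, who showed that $\np_{\Delta,3}\leq\frac92\Delta+9+39^3$ for all $\Delta$.

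\paragraph*{Our results.}
We give a much shorter proof of their theorem, with a smaller constant (note that $9+39^3=59328$).

\begin{theorem}\label{thm:main}
For every $\Delta$,
\[\np_{\Delta,3}\leq \frac92\Delta+6510.\]
\end{theorem}

The proof uses only K\H{o}nig's theorem and textbook facts about planar graphs.

\paragraph*{Fractional matchings of neighbouring sets of edges.}
Two sets of vertices \emph{touch} if they intersect or are joined by an edge. As in \cite{DDGHV25}, a set $R$ of edges of a graph $\Gamma$ is \emph{neighbouring} if its members pairwise touch in $\Gamma$. We write $\Gamma[R]$ for the graph formed by the edges of $R$, and $\mu^*$ for the fractional matching number. We keep the plan of \cite{DDGHV25}, which is to reduce the problem to the following known bound.

\begin{theorem}[\cite{CJKP22,DDGHV25}]\label{thm:frac}
If $\Gamma$ has no $K_5$ minor and $R\subseteq E(\Gamma)$ is neighbouring, then $\mu^*(\Gamma[R])\leq\frac92$.
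\end{theorem}

This formulation comes from \cite{DDGHV25}. Neighbouring sets are also known as \emph{strong cliques}. Extending a result of Kang and van Loon \cite[Proposition~3.3]{KL19}, Cames van Batenburg, de Joannis de Verclos, Kang and Pirot \cite{CJKP22} had proved that, for $k\geq4$, a strong clique in a $K_k$-minor-free multigraph of maximum degree $\Delta$ has at most $\frac32(k-2)\Delta$ edges. Theorem~\ref{thm:frac} follows from the case $k=5$ by scaling a fractional matching to large edge multiplicities. We do not rely on these results, and give a one-page proof of Theorem~\ref{thm:frac}.

\paragraph*{Overview of the proof of Theorem \ref{thm:main}.}
The new part is the reduction. In \cite{DDGHV25} it takes an iterative process: one finds a wide lantern (a theta-subgraph), refines it in four stages, empties it, and repeats; the lantern-free graph that remains is then analysed separately. We use no lanterns and no iteration.

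A planar graph $G$ of diameter at most $3$ can be partitioned into at most ten stars. We define its \emph{hubs} to be the centres of the stars, together with the leaves used by short paths that cross one star on their way between two others. Since $G$ has no $K_{3,3}$ minor, the number of hubs is bounded. We then contract every other vertex into the centre of its star. The key point, Lemma~\ref{lem:touch}, is that for \emph{any} two non-hubs $x$ and $y$, the hubs adjacent to $x$ and the hubs adjacent to $y$ touch in the contracted graph. All but a bounded number of vertices are adjacent to just one or two hubs, and these singletons and pairs give the neighbouring set.

Several ingredients are borrowed. The use of a small dominating set, the pendant edges and the weights in Section~\ref{sec:reduction}, and the three main excluded subgraphs in Section~\ref{sec:frac} all appear in \cite{DDGHV25}. Counting vertices between the stars of a dominating set by excluding $K_{3,3}$ minors is a familiar technique in work on domination algorithms, see for instance \cite{ASS17}.

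\paragraph*{Structure of the paper.}
Section~\ref{sec:prelim} collects the standard tools. The hubs are defined and counted in Section~\ref{sec:hubs}, and the contraction is analysed in Section~\ref{sec:reduction}. Section~\ref{sec:frac}, which does not depend on these two sections, proves Theorem~\ref{thm:frac}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notations}
Graphs are finite and simple, and an edge is identified with the set of its two ends. A vertex \emph{sees} a set of vertices if it has a neighbour in it, and \emph{misses} the set otherwise. A set of vertices is \emph{connected} if it induces a connected subgraph. A set $D$ is \emph{dominating} if every vertex outside $D$ sees $D$. The disjoint union of two graphs is denoted by $+$, and $kF$ stands for $k$ disjoint copies of $F$.

\subsection{Planar graphs}
Planarity is preserved by contracting edges and by adding pendant edges. A bipartite planar graph on $n$ vertices has at most $2n$ edges. A planar graph has no $K_5$ minor and no $K_{3,3}$ minor; we use the latter fact in the following form.

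\begin{remark}\label{rem:K33}
Given three pairwise disjoint connected sets in a planar graph, at most two vertices outside their union see all three.
\end{remark}

The next lemma is due to MacGillivray and Seyffarth. For completeness we include a proof, by the fundamental cycle method of Lipton and Tarjan \cite{LT79}.

\begin{lemma}[\cite{MS96}]\label{lem:dom}
Every planar graph $G$ of diameter at most $3$ has a dominating set of at most $10$ vertices.
\end{lemma}

\begin{proof}
We may assume that $|V(G)|>10$. Let $T$ be a breadth-first search tree of $G$, so that $T$ has depth at most $3$, and add edges to $G$ to obtain a plane triangulation $G^+$. The duals $e^*$ of the edges $e\in E(G^+)\setminus E(T)$ form a spanning tree $T^*$ of the dual of $G^+$. For such an edge $e$, the unique cycle $C_e$ of $T+e$ has one component of $T^*-e^*$ on each side. On at least one of these sides, every vertex sees $C_e$ in $G$, because two vertices on opposite sides that both miss $C_e$ would be at distance at least $4$ in $G$. Direct $e^*$ away from such a side.

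The directed tree $T^*$ has a sink $f$, which is a triangular face of $G^+$. Let $D$ be the vertex set of the three paths of $T$ from the corners of $f$ to the root. Then $|D|\leq10$. A vertex $z\notin D$ lies on some face $f'\neq f$. Let $e^*$ be the first edge of the path from $f$ to $f'$ in $T^*$. As $e$ is an edge of $f$, we have $V(C_e)\subseteq D$. Thus $z$ lies strictly on the side of $C_e$ containing $f'$. Since $e^*$ is directed away from this side, $z$ sees $C_e$, and hence $D$, in $G$.
\end{proof}

\subsection{Fractional matchings}
A \emph{fractional matching} of a graph $F$ gives nonnegative weights to its edges, so that the edges at each vertex have total weight at most $1$. Its \emph{value} is the sum of all the weights, and $\mu^*(F)$ is the largest possible value. K\H{o}nig's theorem states that in a bipartite graph, a largest matching and a smallest vertex cover have the same size.

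\section{Hub extraction}\label{sec:hubs}

In this section and the next, $G$ is a planar graph of diameter at most $3$.

\paragraph{Stars}
Fix a dominating set $D$ with $|D|\leq10$, as given by Lemma~\ref{lem:dom}. For each $x\notin D$ choose a neighbour $\varphi(x)\in D$, and put $\varphi(u):=u$ for $u\in D$. The \emph{stars} $S_u:=\varphi^{-1}(u)$, for $u\in D$, are connected sets that partition $V(G)$. The \emph{leaves} of $S_u$ are its vertices other than $u$.

\paragraph{Bypasses and hubs}
A \emph{bypass} is a path of length $2$ or $3$ in $G$ such that, for three distinct vertices $u,v,w\in D$, one end lies in $S_u$, the other end lies in $S_v$, and all internal vertices are leaves of $S_w$. A \emph{hub} is a vertex that belongs to $D$ or is an internal vertex of a bypass. Let $H$ be the set of hubs.

\begin{lemma}\label{lem:hubs}
We have $|H|\leq2170$.
\end{lemma}

\begin{proof}
Fix $w\in D$ and a pair $\{u,v\}\subseteq D\setminus\{w\}$. Let $A$ be the set of leaves of $S_w$ that see $S_u$, and let $B$ be the set of leaves of $S_w$ that see $S_v$. An internal vertex of a bypass from $S_u$ to $S_v$ through $S_w$ is of one of three kinds.
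\begin{itemize}
\item It lies in $A\cap B$. Then it sees $\{w\}$, $S_u$ and $S_v$.
\item It lies in $A\setminus B$ and sees $B$. Then it sees $\{w\}$, $S_u$ and $S_v\cup B$.
\item It lies in $B\setminus A$ and sees $A$. Then it sees $\{w\}$, $S_u\cup A$ and $S_v$.
\end{itemize}
In each case the three sets are connected, are pairwise disjoint, and do not contain the vertex. By Remark~\ref{rem:K33}, there are at most two vertices of each kind. Summing over $w$ and $\{u,v\}$ gives $|H|\leq 10+6\cdot10\cdot\binom92=2170$.
\end{proof}

\paragraph{Vertices with few adjacent hubs}
For $x\notin H$, let $H_x$ be the set of hubs adjacent to $x$ in $G$; it contains $\varphi(x)$. Let
\[X:=\{x\in V(G)\setminus H : |H_x|\leq2\}.\]

\begin{lemma}\label{lem:X}
We have $|V(G)\setminus X|\leq6510$.
\end{lemma}

\begin{proof}
Let $k$ be the number of vertices outside $H\cup X$. The edges between these vertices and $H$ form a bipartite planar graph, so $3k\leq2(k+|H|)$. Hence $|V(G)\setminus X|=k+|H|\leq3|H|\leq 6510$.
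\end{proof}

\section{Reduction to fractional matching}\label{sec:reduction}

Together with Theorem~\ref{thm:frac}, the following statement gives Theorem~\ref{thm:main} (the case $\Delta=0$ being trivial).

\begin{theorem}\label{thm:reduction}
Let $G$ be a planar graph of diameter at most $3$ and maximum degree at most $\Delta$, where $\Delta\geq1$. Then some planar graph $\Gamma$ has a neighbouring set of edges $R$ with
\[|V(G)|\leq\mu^*(\Gamma[R])\cdot\Delta+6510.\]
\end{theorem}

\subsection{Contracting the stars}

Contract the edge $x\varphi(x)$ for every $x\notin H$, and discard loops and parallel edges. The result is a planar graph $\Gamma_0$ with vertex set $H$. The image in $\Gamma_0$ of a vertex $z$ of $G$ is
\[\pi(z):=\begin{cases}z&\text{if }z\in H,\\ \varphi(z)&\text{otherwise.}\end{cases}\]
For hubs $p$ and $q$, write $p\approx q$ if they are equal or adjacent in $\Gamma_0$. Then
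\begin{equation}\label{eq:pi}
\pi(z)\approx\pi(z')\quad\text{whenever $z$ and $z'$ are equal or adjacent in $G$.}
\end{equation}

\begin{lemma}\label{lem:touch}
For all $x,y\in V(G)\setminus H$, the sets $H_x$ and $H_y$ touch in $\Gamma_0$.
\end{lemma}

\begin{proof}
Suppose that they do not, and put $u:=\pi(x)\in H_x$ and $v:=\pi(y)\in H_y$. Thus $x\in S_u$, $y\in S_v$ and $u\not\approx v$. By \eqref{eq:pi}, $x$ and $y$ are at distance $2$ or $3$ in $G$. Let $xaby$ be a shortest path between them, with the convention that $a=b$ if it has length $2$.

Since $\pi(a)\approx\pi(b)$, we cannot have both $\pi(a)\in H_x$ and $\pi(b)\in H_y$. By symmetry, assume that $w:=\pi(a)\notin H_x$. As $a$ is adjacent to $x$, it follows that $a$ is not a hub. In particular $w=\varphi(a)$, and $a$ is a leaf of $S_w$. Moreover $w\approx u$ by \eqref{eq:pi}, so $w\notin H_y$. Hence $u$, $v$ and $w$ are distinct. We now consider the star containing $b$.
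\begin{itemize}
\item Suppose that $b\in S_w$. We have $b\neq w$, because $w\notin H_y$. So $xaby$ is a bypass, and $a$ is a hub, a contradiction.
\item Suppose that $b\notin S_u\cup S_w$. Then $xab$ is a bypass, and $a$ is a hub, a contradiction.
\item Suppose that $b\in S_u$. Then either $b=u$ or $aby$ is a bypass. In both cases $b$ is a hub, so $b\in H_y$, and $b\approx u$ by \eqref{eq:pi}. Thus $H_x$ and $H_y$ touch, a contradiction.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}

\paragraph*{Construction of $(\Gamma,R)$}
We associate an edge $e_x$ with each $x\in X$. If $H_x=\{\varphi(x),h\}$ has two elements, then it is an edge of $\Gamma_0$, by \eqref{eq:pi} applied to $x$ and $h$, and we put $e_x:=H_x$. If $H_x=\{\varphi(x)\}$, we attach a new pendant vertex $x'$ to $\varphi(x)$ and put $e_x:=\varphi(x)x'$. Let $\Gamma$ be the planar graph obtained from $\Gamma_0$ by adding all these pendant vertices, and let $R:=\{e_x:x\in X\}$. Since $e_x\supseteq H_x$, Lemma~\ref{lem:touch} shows that $R$ is neighbouring in $\Gamma$.

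\paragraph*{Construction of the fractional matching}
Give each $e\in R$ the weight $|\{x\in X:e_x=e\}|/\Delta$. A hub lies in $e_x$ only if it is adjacent to $x$ in $G$, which happens for at most $\Delta$ vertices $x$. A new pendant vertex lies in $e_x$ for only one $x$. So these weights form a fractional matching of $\Gamma[R]$, and its value is $|X|/\Delta$. By Lemma~\ref{lem:X},
\[|V(G)|\leq|X|+6510\leq\mu^*(\Gamma[R])\cdot\Delta+6510,\]
as required.\qed

\section{Fractional matching number of neighbouring sets}\label{sec:frac}

Let $\Gamma$ be a graph with no $K_5$ minor, let $R\subseteq E(\Gamma)$ be neighbouring, and put $F:=\Gamma[R]$. In this section, seeing, missing, touching and connectedness all refer to $\Gamma$.

\subsection{Excluded subgraphs}

The four graphs below are also excluded in \cite{DDGHV25}. The first two are treated as they are there, and we give shorter arguments for the last two.

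\begin{lemma}\label{lem:excluded}
None of $5K_2$, $C_5+2K_2$, $C_7+K_3$ and $2K_3+2K_2$ is a subgraph of $F$.
\end{lemma}

\begin{proof}
Five disjoint edges of $R$ pairwise touch, so they would contract to a $K_5$ minor. This excludes $5K_2$. We use two further observations.
\begin{itemize}
\item[(a)] Given four disjoint edges of $R$, every vertex outside them misses one of them. Otherwise we again obtain a $K_5$ minor.
\item[(b)] Let $C$ be an odd cycle of $F$. An edge of $R$ disjoint from $C$ touches every edge of $C$, so it is seen by more than half of the vertices of $C$. In particular, for any two such edges, some vertex of $C$ sees both.
\end{itemize}

\emph{Excluding $C_5+2K_2$.} Let $C$ be the cycle and let $e,f$ be the two other edges. By (b), some vertex $z$ of $C$ sees $e$ and $f$. It also sees both edges of the perfect matching of $C-z$, contrary to (a).

\emph{Excluding $C_7+K_3$.} Let $C$ be the $7$-cycle and let $T$ be the triangle. The cycle $C$ has seven matchings of size $3$, and each of its edges lies in exactly three of them. A vertex $t$ of $T$ sees the edge $T-t$, so by (a) it misses an edge in each of these seven matchings. Thus each of the three vertices of $T$ misses at least three edges of $C$. By (b), no edge of $C$ is missed by two vertices of $T$. So $C$ has at least nine edges, a contradiction.

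\emph{Excluding $2K_3+2K_2$.} Let $T,T'$ be the triangles and let $e,f$ be the two other edges. By (b), there are vertices $t$ of $T$ and $t'$ of $T'$ that each see both $e$ and $f$. Since $t$ also sees $T-t$, by (a) it misses every edge of $T'$; that is, $t$ has no neighbour in $T'$. Likewise, $t'$ has no neighbour in $T$. For $p$ in $T-t$ and $p'$ in $T'-t'$, the edges $tp$ and $t'p'$ touch, and this now forces $pp'\in E(\Gamma)$. Hence the four vertices of $T-t$ and $T'-t'$ form a clique. Each of them sees the connected set $e\cup\{t,t'\}$, which gives a $K_5$ minor.
\end{proof}

\subsection{Fractional matching}

The next lemma is a form of the classical half-integrality of fractional matchings \cite{Bal65}, and holds for any graph $F$. A reduction to edges and odd cycles is also the starting point of the proof in \cite{CJKP22}.

\begin{lemma}\label{lem:half}
If $\mu^*(F)>\frac92$, then $F$ has a subgraph on at least $10$ vertices in which every component is a single edge or an odd cycle.
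\end{lemma}

\begin{proof}
Take a fractional matching of $F$ of value more than $\frac92$. Form a bipartite graph with two copies $p_1,p_2$ of each vertex $p$ of $F$, and with edges $p_1q_2$ and $q_1p_2$ for each edge $pq$ of $F$, both carrying the weight of $pq$. The total weight exceeds $9$, and the weight at each vertex is at most $1$. So every vertex cover has at least $10$ vertices, and K\H{o}nig's theorem gives a matching with $10$ edges.

Read each edge $p_1q_2$ of this matching as an arc from $p$ to $q$. No two of the ten arcs have the same head or the same tail, so they form vertex-disjoint directed paths and cycles, where cycles of length $2$ are allowed. Keep the odd cycles. In each path or even cycle with $k$ arcs, keep every second arc, starting with the first; this gives a matching covering at least $k$ vertices. The resulting subgraph has at least $10$ vertices.
\end{proof}

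\begin{proof}[Proof of Theorem \ref{thm:frac}]
Suppose that $\mu^*(F)>\frac92$, and let $F'$ be the subgraph given by Lemma~\ref{lem:half}. By Lemma~\ref{lem:excluded}, $F'$ does not contain five disjoint edges. As $F'$ has at least $10$ vertices, it therefore has no cycle of length $9$ or more. Three cases remain.
\begin{itemize}
\item Some component is a $7$-cycle. The other components cover at least three vertices and do not contain two disjoint edges, so they form a triangle. Thus $F'=C_7+K_3$.
\item Some component is a $5$-cycle. The other components cover at least five vertices, so they contain two disjoint edges. Thus $F'$ contains $C_5+2K_2$.
\item Every component is an edge or a triangle. There are at most four components, and they cover at least ten vertices. So there are exactly four, and at least two of them are triangles. Thus $F'$ contains $2K_3+2K_2$.
\end{itemize}
Each case contradicts Lemma~\ref{lem:excluded}.
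\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further discussion}

\paragraph*{The additive constant}
We have not tried to optimise the constant. For example, Dorfling, Goddard and Henning \cite{DGH06} showed that $10$ can be replaced by $9$ in Lemma~\ref{lem:dom}, which turns $6510$ into $3\bigl(9+6\cdot9\cdot\binom82\bigr)=4563$. Our argument does not determine the exact value of $\np_{\Delta,3}$ for large $\Delta$, a question raised in \cite{DDGHV25}.

\paragraph*{Fractional domination}
The construction of $X$, $\Gamma$ and $R$ does not involve $\Delta$. By Theorem~\ref{thm:frac} and linear programming duality, $\Gamma[R]$ has a fractional vertex cover of value at most $\frac92$. Moving the weight of each new pendant vertex to its neighbour gives weights on $H$ such that the neighbours in $G$ of each $x\in X$ carry total weight at least $1$. Hence, in any planar graph of diameter at most $3$, total weight $\frac92$ suffices to fractionally dominate all but $6510$ vertices. Some exceptions are unavoidable, since \cite{DDGHV25} exhibits such graphs with fractional domination number $\frac{14}{3}$.

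\end{document}
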